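\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\PS}{\mathcal{PSPACE}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Serial Lot Sizing is $\PS$-Complete and\\ Strict Joint Replenishment is $\NP$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the computational complexity of two textbook inventory models with constant demand. The first is the serial system, the simplest multi-echelon model. We prove that optimizing it over all policies is $\PS$-complete, and that every optimal cycle may need exponentially many different lot sizes. The problem nevertheless has a fully polynomial time approximation scheme. The second is the classical joint replenishment problem, with a freely chosen basic cycle time and integer multipliers. We prove that it is $\NP$-complete, and polynomial for any fixed number of commodities.
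\end{abstract}

\section{Introduction}

The Economic Order Quantity (EOQ) formula balances the ordering and holding costs of one commodity at one location. Two extensions of it have been studied for over fifty years. In the Serial Lot Sizing Problem (SLSP), one commodity passes through a chain of stages on its way to the customer, and each stage has its own ordering and holding costs. In the Joint Replenishment Problem (JRP), several commodities share an ordering cost. Policies within about $2\%$ of the optimum are easy to compute in both models. We ask how hard it is to find the optimum itself.

Three modeling choices affect this question.

\begin{itemize}
\item Admissible policies: Under a periodic policy, each stage or commodity orders at equal intervals. This restriction can increase the cost, and hardness under it does not imply hardness without it. For SLSP we allow all policies.

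\item Joint orders: The classical formulation of JRP pays for a joint order once per basic cycle time, and orders each commodity at an integer multiple of that time. This is the Strict Periodic JRP (Strict PJRP), also called the General Integer model. In the General PJRP, only nonempty joint orders are paid for. We study the Strict PJRP with a real basic cycle time.

\item Time: Orders may be placed at real or at integer times, over an infinite or a finite horizon. We work with real times and an infinite horizon. Our hardness proof for SLSP covers the other combinations as well.
\end{itemize}

Our main result is that SLSP is $\PS$-complete (Theorem \ref{T complete}). The model has a single commodity, constant demand and constant costs, and has no capacities, lead times or uncertainty. Yet, unless $\NP=\PS$, no way of describing its optimal policies is both short and efficiently checkable. We also prove, with no complexity assumption, that a single stage may be forced to use exponentially many lot sizes (Theorem \ref{T lots}). Our second result is that the Strict PJRP is $\NP$-complete (Theorem \ref{T strict}). Its complexity is one of the two questions with which Cohen-Hillel and Yedidsion \cite{CY} conclude.

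Both reductions use numbers written in binary. This is to be expected, since both problems can be solved in pseudo-polynomial time.

\subsection{Literature review}

Arkin et al. \cite{ARJ} proved that JRP and several multi-echelon models are $\NP$-hard when demand varies over time. Their reductions store the hard instance in the demand sequence, so they do not apply to constant demand. Teo and Bertsimas \cite{TB} noted that finding optimal lot sizing policies under constant demand was open.

\textbf{Serial systems.} The notion of echelon stock is due to Clark and Scarf \cite{CS}. For a deterministic serial system over $H$ discrete periods, Zangwill \cite{Za} gave an algorithm that is polynomial in $H$ and in the number of stages. Love \cite{Lo} and Schwarz \cite{Sc} established the optimality of nested policies that order only when stock runs out. For constant demand, Crowston et al. \cite{CWW} and Schwarz and Schrage \cite{SS} searched among policies with one lot size per stage and integer ratios between stages. Williams \cite{Wi} found the optimality proof of \cite{CWW} for such policies to be defective. The power-of-two policies of Maxwell and Muckstadt \cite{MM} and Roundy \cite{Ro} come within factors of about $1.06$ and $1.02$ of the optimum, for a fixed and a variable base period, respectively. We know of no earlier hardness result for SLSP.

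\textbf{General PJRP.} Schulz and Telha \cite{ST11} reduced integer factorization to this problem. Cohen-Hillel and Yedidsion \cite{CY} proved strong $\NP$-hardness for integer cycle times, and Tuisov and Yedidsion \cite{TY} did so for real cycle times. All these proofs depend on the policies being periodic. Segev gave approximation schemes for periodic policies \cite{Se23} and for unrestricted policies \cite{Se25}.

\textbf{Strict PJRP.} The enumeration method of Goyal \cite{Go} and the heuristic of Silver \cite{Si} were followed by a large literature, surveyed in \cite{KG}. Approximation schemes appear in \cite{LP,ST11}. The closest result to ours is by Schulz and Telha \cite{ST24}. When the basic cycle time must be an integer, they prove $\NP$-completeness under randomized reductions, already for two commodities. The classical model has no such constraint, and it behaves differently: we show that it is polynomial for any fixed number of commodities.

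\textbf{Techniques.} We pack linear equations into the digits of one number, as Karp \cite{Ka} did for the knapsack problem. Our equations form a succinctly described tree-fold integer program in the sense of \cite{CM}. For the Strict PJRP we encode a truth assignment by residues modulo primes, an idea used by Stockmeyer and Meyer \cite{SM}, and by Lagarias \cite{La} for simultaneous Diophantine approximation. The main new tool is Lemma \ref{L blocks}. It shows that any $n$ rational numbers close to $1$ are exactly the optimal cycle lengths of some serial system with $n+1$ stages.

Section \ref{S model} defines the models. Section \ref{S hard} proves that SLSP is $\PS$-hard, and Section \ref{S finite} treats finite horizons and integer times. Section \ref{S upper} gives the matching upper bound and the approximation scheme. Section \ref{S strict} deals with the Strict PJRP, and Section \ref{S summary} lists what remains open.

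\section{Model Formulation}\label{S model}

A serial system has stages $1,\ldots,N$. Stage $1$ serves the demand, stage $j<N$ orders from stage $j+1$, and stage $N$ orders from an outside supplier. The system starts empty, deliveries are instantaneous, and no stock may become negative. The \emph{echelon stock} of stage $j$ is the total stock at stages $1,\ldots,j$. The input consists of positive rational numbers:
\begin{eqnarray*}
&&K_j-\text{cost of an order placed by stage }j,\\
&&h_j-\text{holding cost per unit of echelon stock of stage }j\text{ per unit time},\\
&&C-\text{target average cost}.
\end{eqnarray*}
We choose the unit of the commodity so that the demand rate is $2$. A policy may use any order times and quantities, with finitely many orders in each bounded interval. Its average cost is the upper limit, as $H\to\infty$, of its cost during $[0,H)$ divided by $H$. Let $\OPT$ be the infimum of the average cost over all policies. SLSP asks whether $\OPT\le C$.

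A \emph{tree of level $1$} is a single node. A \emph{tree of level $j$} is a root, said to have level $j$, together with a nonempty finite list of subtrees of level $j-1$.

\begin{definition}
A $j$-cycle is a tree of level $j$ with a length $T_v>0$ at every node $v$, such that the length of each internal node is the sum of the lengths of its children. The length of the $j$-cycle is that of its root. Its cost is
\begin{equation*}
\sum_v\left(K_{j(v)}+h_{j(v)}T_v^2\right),
\end{equation*}
where $j(v)$ is the level of $v$. An $N$-cycle is simply called a cycle.
\end{definition}

To execute a cycle, view each node as a time interval that is subdivided by its children. At the start of interval $v$, stage $j(v)$ orders a lot of size $2T_v$. Its echelon stock then falls linearly to zero, at a holding cost of $h_{j(v)}T_v^2$. Repeating a cycle gives a feasible policy whose average cost is the cost of the cycle divided by its length. The next lemma is a form of the classical nestedness property \cite{Lo,Sc}. It is proved in the Appendix.

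\begin{lemma}\label{L nested}
For every policy and every $H>0$, there are finitely many cycles of total length $H$ whose total cost is at most the cost of the policy during $[0,H)$.
\end{lemma}

For a tree $\tau$, let $K(\tau)=\sum_vK_{j(v)}$. Let $R(\tau)=h_1$ if $\tau$ has level $1$. If $\tau$ has level $j$ and subtrees $\tau_1,\ldots,\tau_q$, let
\begin{equation}\label{E R}
R(\tau)=h_j+\Big(\sum_{i=1}^q\frac1{R(\tau_i)}\Big)^{-1}.
\end{equation}
This is the rule for resistances in series and in parallel.

\begin{lemma}\label{L tree}
The cheapest $j$-cycle with tree $\tau$ and length $T$ costs $K(\tau)+R(\tau)T^2$. Moreover,
\begin{equation}\label{E opt}
\OPT=2\sqrt{\min_\tau K(\tau)R(\tau)},
\end{equation}
where $\tau$ ranges over the trees of level $N$, and some cycle attains $\OPT$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the minimum of $\sum_iR(\tau_i)T_i^2$ subject to $\sum_iT_i=T$ is $T^2/\sum_iR(\tau_i)^{-1}$. It is attained with $T_i$ proportional to $1/R(\tau_i)$. The first statement follows by induction. The minimum of $K(\tau)/T+R(\tau)T$ over $T$ is $2\sqrt{K(\tau)R(\tau)}$. The minimum over $\tau$ exists, because $R(\tau)\ge h_N$ and only finitely many trees have $K(\tau)$ below any given bound. By Lemma \ref{L nested}, no policy does better.
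\end{proof}

In the Strict PJRP there are $N$ commodities, again with demand rate $2$. The input consists of positive rational ordering costs $K_c$, holding costs $h_c$, a joint ordering cost $K_0$, and a target $C$. The question is whether there are a real basic cycle time $B>0$ and positive integers $k_1,\ldots,k_N$ such that
\begin{equation}\label{E jrp}
\frac{K_0}{B}+\sum_{c=1}^N\left(\frac{K_c}{k_cB}+h_ck_cB\right)\le C.
\end{equation}

\section{$\PS$-Hardness of the SLSP}\label{S hard}

\subsection{A reduction from \emph{QBF} to \emph{SLSP}}

We start from the following $\PS$-complete problem \cite{SM}.

\begin{definition}
An instance of QBF is a formula $\Phi=Q_1z_1\cdots Q_dz_d\,\varphi$, where each $Q_i$ is $\exists$ or $\forall$, and $\varphi$ is a conjunction of $m\ge0$ clauses, each with at most three literals. The question is whether $\Phi$ is true.
\end{definition}

We assume $d\ge2$. The serial system will have two parts. Its lower stages have $n$ different optimal cycles, which serve as an alphabet. A lot of an upper stage is made of such cycles, and its size records how many of each it contains. The upper stages have very small costs. They force the lots to split along a binary tree, and they test linear equations on the contents of each lot. We first write down these equations.

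Let $n=3d+m+1$ and $\ell=2d+2m$. A vector $x\in\mathbb Z_{\ge0}^n$ has coordinates $y_i,\bar y_i,f_i$ for each variable $z_i$, a coordinate $s_\omega$ for each clause $\omega$, and one more coordinate $g$. The coordinates $y_i$ and $\bar y_i$ stand for the literals $z_i$ and $\neg z_i$. Each equation below is assigned a \emph{depth}.
\begin{center}
\begin{tabular}{llll}
(E1) & the sum of all coordinates equals $\ell$ & & depth $d$\\
(E2) & $y_i+\bar y_i=1$ & for each $i$ & depth $d$\\
(E3) & (sum of the literals of $\omega$)${}-s_\omega=1$ & for each $\omega$ & depth $d$\\
(E4) & $y_i-2^{d-i}f_i=0$ & for each $i$ & depth $i$\\
(E5) & $y_i-\bar y_i=0$ & if $Q_i=\forall$ & depth $i-1$
\end{tabular}
\end{center}

Consider the complete binary tree whose root has depth $0$ and whose leaves have depth $d$. A \emph{labeling} places a vector of $\mathbb Z_{\ge0}^n$ at each leaf. For a node $v$, let $x(v)$ be the sum of the vectors at the leaves below $v$. An equation $a\cdot x=b$ \emph{holds at} a node $v$ of depth $i$ if $a\cdot x(v)=2^{d-i}b$. A labeling is \emph{valid} if every equation holds at all the nodes of its own depth. By summation, it then also holds at all smaller depths.

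\begin{lemma}\label{L label}
$\Phi$ is true if and only if a valid labeling exists. In a valid labeling, the leaves below a node of depth $i$ agree on $y_1,\ldots,y_i\in\{0,1\}$, and fixing $z_1,\ldots,z_i$ to these values leaves a true formula.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is true. Going down the tree, give every node of depth $i$ a value of $z_i$ that keeps the formula true. Two siblings get the same winning value if $Q_i=\exists$, and the two different values if $Q_i=\forall$. The path to each leaf defines a satisfying assignment, and we set $y_i,\bar y_i$ accordingly. Let $s_\omega\le2$ be the number of true literals of $\omega$ minus one. Let $f_i=y_i$ if the leaf is the leftmost one below its ancestor of depth $i$, and $f_i=0$ otherwise. These coordinates sum to at most $\ell$, and $g$ makes up the difference. This labeling is valid.

Conversely, take a valid labeling. By (E2) and (E3), each leaf carries a satisfying assignment. A node of depth $i$ has $2^{d-i}$ leaves below it. By (E4), the number of them with $y_i=1$ is divisible by $2^{d-i}$, so they all agree on $y_i$. The same argument at its ancestors shows that they agree on $y_1,\ldots,y_{i-1}$. If $Q_i=\forall$, then (E5) gives siblings of depth $i$ different values of $y_i$. Induction from $i=d$ down to $i=0$ now shows that the formula left at each node is true.
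\end{proof}

Write the equations as $a_r\cdot x=b_r$ for $r=0,\ldots,p$, in order of nonincreasing depth and with (E1) first. Let $r(i)$ be the largest index of an equation of depth at least $i$. Define
\begin{gather*}
D=2^{2d+1}\ell,\qquad M=2^{d+10}D,\qquad \eta=M^{-2p-2},\\
w=\sum_{r=0}^pM^{-r}a_r,\qquad t_i=2^{d-i}\sum_{r=0}^pM^{-r}b_r,\qquad \varepsilon_i=M^{-r(i)}.
\end{gather*}
Here $t_i$ is the intended length of a node of depth $i$, and $\varepsilon_i$ is the precision with which it will be enforced. We have $M^{-p}=\varepsilon_0\le\varepsilon_i\le1$. All entries of the vectors $a_r$ are at most $2^d$ in absolute value, and $b_r\in\{0,1\}$ for $r\ge1$. Hence
\begin{equation}\label{E near}
|w_k-1|\le\frac{2^{d+1}}M\le\frac1{1000\,\ell}\quad(1\le k\le n),\qquad \ell\le t_d\le\ell+\frac2M.
\end{equation}

\begin{claim}\label{C digits}
Let $e_0,\ldots,e_p$ be integers of absolute value at most $D$, let $e=\sum_rM^{-r}e_r$, and let $0\le q\le p$. If $e_0=\cdots=e_q=0$, then $|e|\le(2D/M)M^{-q}$. Otherwise, $|e|\ge\frac34M^{-q}$.
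\end{claim}

\begin{proof}
The first bound follows by summing a geometric series. If the first nonzero $e_r$ has $r\le q$, then $|e|\ge M^{-r}(1-2D/M)\ge\frac34M^{-q}$.
\end{proof}

No two coordinates have the same coefficients in all the equations. Indeed, $y_i$ and $\bar y_i$ are the only coordinates in their equation (E2), and (E4) separates them. Apart from (E1), each $f_i$ and each $s_\omega$ occurs in a single equation of its own, and $g$ occurs in none. By Claim \ref{C digits}, the entries of $w$ are therefore distinct. We number the coordinates so that $w_1<\cdots<w_n$.

The SLSP instance $\Gamma$ has $N=n+d+2$ stages, of two types.

\begin{itemize}
\item The set \emph{Symbols} consists of stages $1,\ldots,n+1$, with costs
\begin{equation}\label{E symbols}
\begin{array}{lll}
K_1=w_1-\frac34, & h_1=3-2/w_1, & \\[3pt]
K_j=w_j-w_{j-1}, & h_j=2/w_{j-1}-2/w_j & (2\le j\le n),\\[3pt]
K_{n+1}=\frac32-w_n, & h_{n+1}=2/w_n-\frac32. &
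\end{array}
\end{equation}

\item The set \emph{Tests} contains stage $N-i$ for each depth $i=0,\ldots,d$, with costs
\begin{equation}\label{E tests}
K_{N-i}=\frac{\eta\,t_i^2}{\varepsilon_i^2},\qquad h_{N-i}=\frac{\eta}{\varepsilon_i^2}.
\end{equation}
\end{itemize}

The target is
\begin{equation*}
C=C_0+\frac{\eta}{64\,t_0},\qquad\text{where}\qquad C_0=2+2\eta\sum_{i=0}^d\frac{t_i}{\varepsilon_i^2}.
\end{equation*}
All these numbers are positive rationals, and they can be computed in polynomial time.

\subsection{Optimality analysis}

We examine the two types of stages in turn. An $(n+1)$-cycle, which involves only the stages in \emph{Symbols}, is called a \emph{block}. A node of level $N-i$, for $0\le i\le d$, is called a \emph{test node of depth $i$}. The children of a test node of depth $d$ are roots of blocks.

\subsubsection{Cycles of the stages of type \emph{Symbols}}

The \emph{excess} of a block is its cost minus twice its length.

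\begin{lemma}\label{L blocks}
Let $w_1<\cdots<w_n$ be any numbers in $[0.999,1.001]$, and define costs by Eq. (\ref{E symbols}).
\begin{enumerate}
\item For each $k$ there is a block of length $w_k$ and excess $0$, all of whose nodes have length $w_k$ or $w_k/2$.
\item A block of length $T$ has excess at least $1/50$, or at least $(T-w_k)^2/w_k$ for some $k$. In particular, every excess is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
The costs telescope. For $k\le n$,
\begin{equation*}
\sum_{j\le k}K_j=w_k-\frac34,\qquad\sum_{j\le k}h_j=3-\frac2{w_k},\qquad
\sum_{j\le n+1}K_j=\frac34,\qquad\sum_{j\le n+1}h_j=\frac32.
\end{equation*}
First consider the trees of level $n+1$ with exactly two leaves. There is one such tree $\tau_k$ for each $k\le n$. It has two nodes at each of the levels $1,\ldots,k$, and one node at each higher level. Thus
\begin{equation*}
K(\tau_k)=\frac34+\Big(w_k-\frac34\Big)=w_k,\qquad
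R(\tau_k)=\frac32-\frac12\Big(3-\frac2{w_k}\Big)=\frac1{w_k}.
\end{equation*}
By Lemma \ref{L tree}, the least excess of a block with this tree and length $T$ is
\begin{equation*}
w_k+\frac{T^2}{w_k}-2T=\frac{(T-w_k)^2}{w_k}.
\end{equation*}
It is attained when the two branches have equal lengths. This proves the first statement, and the second for two leaves.

Now let $\tau$ have $q\ne2$ leaves. The costs $K_1,K_{n+1},h_1,h_{n+1}$ are at least $0.996$ times $\frac14,\frac12,1,\frac12$, respectively. The squares of $q$ lengths that sum to $T$ add up to at least $T^2/q$. Counting only the root and the leaves, we get
\begin{equation*}
K(\tau)\ge0.996\Big(\frac12+\frac q4\Big)\ge0.747,\qquad R(\tau)\ge0.996\Big(\frac12+\frac1q\Big).
\end{equation*}
Therefore
\begin{equation*}
K(\tau)R(\tau)\ge0.996^2\Big(1+\frac{(q-2)^2}{8q}\Big)\ge0.996^2\cdot\frac{25}{24}>1.03.
\end{equation*}
For every $T$, the excess is then at least
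\begin{equation*}
K(\tau)+R(\tau)T^2-2T\ge K(\tau)-\frac1{R(\tau)}\ge0.747\Big(1-\frac1{1.03}\Big)>\frac1{50}.
\end{equation*}
\end{proof}

\subsubsection{Cycles of the stages of type \emph{Tests}}

The \emph{excess} $X$ of a cycle of $\Gamma$ of length $T$ is its cost minus $C_0T$. By Eq. (\ref{E tests}), a test node $v$ of depth $i$ costs
\begin{equation*}
\frac{2\eta t_i}{\varepsilon_i^2}T_v+\eta\Big(\frac{T_v-t_i}{\varepsilon_i}\Big)^2.
\end{equation*}
The lengths at each level sum to $T$, so
\begin{equation}\label{E excess}
X=\sum_{\text{blocks}}(\text{excess of the block})+\eta\sum_{i=0}^d\ \sum_{v\text{ of depth }i}\Big(\frac{T_v-t_i}{\varepsilon_i}\Big)^2.
\end{equation}
Every term in this sum is nonnegative.

\begin{claim}\label{C shape}
Suppose that $X<\eta/16$. Then:
\begin{enumerate}
\item each block has length within $\varepsilon_0/M$ of some $w_k$;
\item each test node $v$ of depth $i$ satisfies $|T_v-t_i|<\varepsilon_i/4$;
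\item the test nodes form a complete binary tree, and each test node of depth $d$ has exactly $\ell$ blocks below it.
\end{enumerate}
\end{claim}

\begin{proof}
Each term of Eq. (\ref{E excess}) is less than $\eta/16<1/50$. This gives the second statement at once. The first follows from Lemma \ref{L blocks}, since $\sqrt\eta=\varepsilon_0/M$.

Let $v$ have depth $i<d$. Recall that $t_i=2t_{i+1}$, that $t_{i+1}\ge1$, and that $\varepsilon_i,\varepsilon_{i+1}\le1$. With one child we would have $T_v<t_{i+1}+\frac14<t_i-\frac14$. With three or more we would have $T_v>3t_{i+1}-\frac34\ge t_i+\frac14$. So $v$ has two children.

Let $v$ have depth $d$. By Eq. (\ref{E near}), $|T_v-\ell|<\frac12$, and each block has length within $1/(4\ell)$ of $1$. Fewer than $\ell$ blocks have total length below $\ell-\frac12$, and more than $\ell$ blocks have total length at least $\ell+\frac12$. So $v$ has $\ell$ blocks.
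\end{proof}

The next claim shows that a single length tests many equations at once.

\begin{claim}\label{C test}
Suppose that (E1) holds at every leaf of a labeling, and let $v$ have depth $i$. If all the equations of depth at least $i$ hold at $v$, then $|w\cdot x(v)-t_i|\le(2D/M)\varepsilon_i$. Otherwise, $|w\cdot x(v)-t_i|\ge\frac34\varepsilon_i$.
\end{claim}

\begin{proof}
We have $w\cdot x(v)-t_i=\sum_rM^{-r}e_r$, where $e_r=a_r\cdot x(v)-2^{d-i}b_r$. The entries of $x(v)$ sum to at most $2^d\ell$, so $|e_r|\le2^{2d}\ell+2^d\ell\le D$. Apply Claim \ref{C digits} with $q=r(i)$.
\end{proof}

\subsubsection{Proof that the optimal cost of $\Gamma$ decides $\Phi$}

\begin{claim}\label{C yes}
If $\Phi$ is true, then $\Gamma$ has a cycle of length $t_0$ with $X<\eta/64$, all of whose lengths are integer multiples of $\varepsilon_0/2$.
\end{claim}

\begin{proof}
Take a valid labeling, and use its binary tree as the tree of test nodes. Below each leaf $v$, and for each $k$, place $x_k(v)$ blocks of length $w_k$ and excess $0$, as given by Lemma \ref{L blocks}. Every test node then has length $T_v=w\cdot x(v)$. All the equations hold at the root, so its length is $t_0$. There are fewer than $2^{d+1}$ test nodes, so Eq. (\ref{E excess}) and Claim \ref{C test} give
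\begin{equation*}
X\le\eta\,2^{d+1}(2D/M)^2<\eta/64.
\end{equation*}
Finally, each $w_k$ is an integer multiple of $\varepsilon_0$.
\end{proof}

\begin{claim}\label{C no}
If a cycle of $\Gamma$ has $X<\eta/16$, then its tree of test nodes has a valid labeling such that
\begin{equation}\label{E close}
|T_v-w\cdot x(v)|\le\varepsilon_0/8\qquad\text{for every test node }v.
\end{equation}
In particular, $\Phi$ is true.
\end{claim}

\begin{proof}
We use Claim \ref{C shape}. Give each block a type $k$ such that its length is within $\varepsilon_0/M$ of $w_k$. Let $x_k(v)$ be the number of blocks of type $k$ below $v$. This is a labeling, and (E1) holds at its leaves. There are $2^d\ell$ blocks in all, and $2^d\ell/M\le\frac18$, which gives Eq. (\ref{E close}). A test node $v$ of depth $i$ thus satisfies
\begin{equation*}
|w\cdot x(v)-t_i|<\frac{\varepsilon_0}8+\frac{\varepsilon_i}4<\frac34\varepsilon_i.
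\end{equation*}
By Claim \ref{C test}, all the equations of depth $i$ hold at $v$. So the labeling is valid, and $\Phi$ is true by Lemma \ref{L label}.
\end{proof}

It remains to rule out a long cycle that spreads a large excess over its length.

\begin{claim}\label{C long}
A cycle of $\Gamma$ with average cost at most $C$ has $X<\eta/32$.
\end{claim}

\begin{proof}
If its length is $T$, then $X\le\eta T/(64t_0)$. If $T\ge2t_0$, the root alone contributes at least $\eta(T-t_0)^2\ge\eta t_0T/2$ to Eq. (\ref{E excess}). Since $t_0\ge1$, this is too much. Hence $T<2t_0$ and $X<\eta/32$.
\end{proof}

\begin{theorem}\label{T hard}
SLSP is $\PS$-hard.
\end{theorem}

\begin{proof}
If $\Phi$ is true, the cycle of Claim \ref{C yes} has average cost at most $C$. If $\OPT\le C$, then by Lemma \ref{L tree} some cycle has average cost at most $C$. By Claims \ref{C long} and \ref{C no}, $\Phi$ is true.
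\end{proof}

\subsubsection{Lot sizes in an optimal cycle}

The reduction also gives information about the optimal policies themselves.

\begin{theorem}\label{T lots}
(a) For every $d\ge2$ there is a serial system with $4d+3$ stages in which every optimal cycle uses $2^d$ different lot sizes at one stage.

(b) The following task is $\PS$-hard. Given a serial system, a stage and a rational $\delta>0$, output a number within $\delta$ of some lot size used at that stage by some optimal cycle.
\end{theorem}

\begin{proof}
When $\Phi$ is true, Claims \ref{C yes}--\ref{C long} show that every optimal cycle of $\Gamma$ has a valid labeling that satisfies Eq. (\ref{E close}). We consider stage $n+2$, whose nodes are the leaves of this labeling.

(a) Let $\Phi$ have $d$ universal variables and no clauses, so that $N=4d+3$. The $2^d$ leaves carry different assignments. For two leaves $u\ne v$, the integers $e_r=a_r\cdot(x(u)-x(v))$ are at most $D$ in absolute value, and $e_r\ne0$ for some equation (E5). By Claim \ref{C digits}, $|w\cdot x(u)-w\cdot x(v)|\ge\frac34\varepsilon_0$. By Eq. (\ref{E close}), $T_u\ne T_v$.

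(b) Given a quantified formula $\Psi$, form $\exists z_1\,[(z_1\wedge\Psi)\vee(\neg z_1\wedge\neg\Psi)]$. Rename the bound variables, move the quantifiers to the front, and add innermost existential variables to obtain clauses of size at most three. The result is a true instance $\Phi$ of QBF, in which the only winning value of $z_1$ is the truth value of $\Psi$. By Lemma \ref{L label}, this is the value of $y_1$ at every leaf $v$.

Take $\delta=\varepsilon_0/2$. An estimate of the lot size $2T_v$ determines $T_v$ within $\varepsilon_0/4$. By Eq. (\ref{E close}), rounding to the nearest multiple of $\varepsilon_0$ gives $w\cdot x(v)$. Its base-$M$ digits, taken in $(-M/2,M/2]$, are the numbers $a_r\cdot x(v)$. One of them is $y_1-2^{d-1}f_1$, whose parity is $y_1$.
\end{proof}

\section{$\PS$-Hardness of the SLSP with finite horizon or integer times}\label{S finite}

In the finite horizon problem we are given a horizon $H$ in binary, and a target for the total cost during $[0,H)$.

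\begin{theorem}\label{T finite}
SLSP remains $\PS$-hard if the horizon is finite, if orders may be placed only at integer times, or both.
\end{theorem}

\begin{proof}
For a finite horizon, use $\Gamma$ with $H=t_0$ and target $C_0t_0+\eta/64$. If $\Phi$ is true, the cycle of Claim \ref{C yes} meets the target. If some policy meets it, Lemma \ref{L nested} gives cycles whose excesses sum to at most $\eta/64$. Excesses are nonnegative, so Claim \ref{C no} applies and $\Phi$ is true.

For integer times, let $\Lambda=2/\varepsilon_0$ and divide every $h_j$ by $\Lambda^2$. Multiplying the lengths in a cycle of $\Gamma$ by $\Lambda$ gives a cycle of the same cost in the new system. So the reductions remain correct when we multiply the horizon by $\Lambda$, or divide the average cost target by $\Lambda$. If $\Phi$ is true, the cycle of Claim \ref{C yes} now has integer lengths. If $\Phi$ is false, no policy meets the target, even with real order times.
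\end{proof}

Thus the polynomial dependence on $H$ in Zangwill's algorithm \cite{Za} cannot be improved to a polynomial dependence on $\log H$ for stationary data, unless $\mathcal P=\PS$.

\section{Upper bounds for the SLSP}\label{S upper}

By Theorem \ref{T lots}, an optimal cycle can be too large to store. We show that its cost can still be compared exactly with $C$ in polynomial space.

Multiply the costs and the target by a common denominator, so that all $K_j$ and $h_j$ are positive integers. Let
\begin{equation*}
\overline K=\Big(\sum_jK_j\Big)\Big(\sum_jh_j\Big),\qquad S=\lceil\log_2\overline K\rceil.
\end{equation*}
A path has $K(\tau)R(\tau)=\overline K$, and every tree has $R(\tau)\ge1$. Hence an optimal tree has $K(\tau)\le\overline K$, and each of its nodes has at most $2^S$ children.

Consider the following procedure on a set $P$ of pairs. Start with $P=\{(K_1,1/h_1)\}$. For $j=2,\ldots,N$, perform $S$ merge steps and then one lift step:
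\begin{itemize}
\item Merge: add to $P$ the sums of all two, not necessarily distinct, pairs of $P$.
\item Lift: replace each $(k,c)\in P$ by $\left(k+K_j,\ c/(1+h_jc)\right)$.
\end{itemize}
There are $J\le N(S+1)$ steps. By Eq. (\ref{E R}), the final pairs are exactly the pairs $(K(\tau),1/R(\tau))$ of the trees of level $N$ with at most $2^S$ children per node. By Eq. (\ref{E opt}), $\OPT$ is the least value of $2\sqrt{k/c}$ among them.

\begin{theorem}\label{T complete}
SLSP is $\PS$-complete. It can also be solved in pseudo-polynomial time.
\end{theorem}

\begin{proof}
After each step, discard the pairs with $k>\overline K$, and keep only the largest $c$ for each $k$. Both operations are increasing in $c$ and never decrease $k$, so the optimum is preserved. A pair $(k,c)$ comes from a forest with at most $k$ nodes. Even without cancellation, the numerator and denominator of $c$ therefore have $O(k\log(1+\max_jh_j))$ bits. So each table has size polynomial in $\overline K$ and the input length, and the running time is pseudo-polynomial.

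The tables have at most exponential size. Addition, multiplication and comparison of integers can be done in logarithmic space. Given read access to one table, we can thus compute any requested bit of the next table in polynomial working space, by looping over pairs of entries. We store no table, and recompute each bit recursively whenever it is read. The recursion has depth $J$, so the total space is polynomial. In the same way we test whether some final pair satisfies $4k\le C^2c$. Hence SLSP is in $\PS$, and Theorem \ref{T hard} completes the proof.
\end{proof}

Rounding the table entries, in the manner of Ibarra and Kim \cite{IK}, gives an approximation scheme.

\begin{theorem}
For $0<\epsilon<1$, a description of a cycle with average cost at most $(1+\epsilon)\OPT$ can be computed in time polynomial in $1/\epsilon$ and the input length.
\end{theorem}

\begin{proof}
Run the original procedure. After each step, round $k$ up and $c$ down to $b$ significant binary digits. The logarithms of all the values are polynomially bounded in absolute value, so the number of pairs is polynomial in $2^b$ and the input length. Each rounding loses a factor of at most $1+2^{1-b}$, and neither operation enlarges relative errors. So some final pair satisfies
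\begin{equation*}
2\sqrt{k/c}\le(1+2^{1-b})^J\,\OPT.
\end{equation*}
Record how each pair was obtained. These records describe a tree. At each merge, divide the available length in proportion to the two values of $c$. By induction, a pair $(k,c)$ that is given length $T$ costs at most $k+T^2/c$. It suffices to choose $2^b=\Theta(N(S+1)/\epsilon)$ with a large enough constant, and a rational $T$ within a factor $1+\epsilon/4$ of $\sqrt{kc}$.
\end{proof}

\section{$\NP$-Completeness of the Strict PJRP}\label{S strict}

The notation of this section is independent of Section \ref{S hard}. We write $\|u\|$ for the distance from $u$ to the nearest integer.

\subsection{A reduction from \emph{1-in-3SAT} to \emph{Strict PJRP}}

An instance $\varphi$ of positive 1-in-3SAT has $n$ variables and $m\ge1$ clauses, each a set of three variables. It is satisfiable if some assignment makes exactly one variable of each clause true. Deciding this is $\NP$-complete \cite{Sch}.

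Let $p_1,\ldots,p_n$ be the first $n$ primes greater than $60m$. By Chebyshev's estimates they can be found in polynomial time. Let $Q=\prod_vp_v$. For a clause $\omega$, let $\theta_\omega=\sum_{v\in\omega}\lfloor p_v/4\rfloor/p_v$. For real $x$, define
\begin{equation*}
G(x)=25(n+1)^2\|x\|^2+\sum_{v=1}^np_v^2\Big\|\frac{x-1/2}{p_v}\Big\|^2+\sum_\omega\Big\|\theta_\omega x-\frac14\Big\|^2.
\end{equation*}
Write this sum as $\sum_c\gamma_c\|\alpha_cx+\beta_c\|^2$. Each $\gamma_c$ and each $Q\alpha_c$ is a positive integer, and $|\beta_c|\le1$. Let
\begin{equation*}
W=\sum_c\gamma_c,\qquad\rho=\frac1{1000W},\qquad L=\frac{Q^2}{\rho^3},\qquad t_c=L\alpha_c+\beta_c.
\end{equation*}
The instance has joint ordering cost $K_0=L/2$ and two types of commodities.
\begin{itemize}
\item The \emph{Anchor} is a single commodity with ordering cost $L/2$ and holding cost $L$. It keeps $B$ close to $1$.
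\item The set \emph{Terms} has one commodity $c$ for each term of $G$, with $K_c=\gamma_ct_c^3$ and $h_c=\gamma_ct_c$. Its EOQ cycle time is $t_c$.
\end{itemize}
The target is $C=2L+2\sum_c\gamma_ct_c^2+\frac n4+\frac1{50}$.

\subsection{Optimality analysis}

\begin{lemma}\label{L G}
If $\varphi$ is satisfiable, then $G(x)\le\frac n4+\frac1{100}$ for some integer $x\in[0,Q)$. Otherwise, $G(x)\ge\frac n4+\frac3{100}$ for every real $x$.
\end{lemma}

\begin{proof}
Given a satisfying assignment, use the Chinese remainder theorem to choose $x$ with $x\equiv1\pmod{p_v}$ for the true variables and $x\equiv0\pmod{p_v}$ for the false ones. The first term of $G$ is $0$, and each variable term is $\frac14$. Modulo $1$, we have $\theta_\omega x\equiv\lfloor p_v/4\rfloor/p_v$, where $v$ is the true variable of $\omega$. So each clause term is at most $(60m)^{-2}$.

Now let $\varphi$ be unsatisfiable. Write $x=z+e$, with $z$ an integer and $|e|\le\frac12$. The term of variable $v$ is the squared distance from $x-\frac12$ to $p_v\mathbb Z$. It is always at least $\frac14-|e|$, and it is at least $1$ unless $z\equiv0$ or $1\pmod{p_v}$. If all the residues are $0$ or $1$, they define an assignment, and some clause $\omega$ has $s\in\{0,2,3\}$ true variables. Modulo $1$, the number $\theta_\omega z$ is then within $\frac1{20}$ of $s/4$, so $\|\theta_\omega z-\frac14\|\ge\frac15$. Since $\theta_\omega\le1$, the term of $\omega$ is at least $\frac1{25}-|e|$. In both cases,
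\begin{equation*}
G(x)\ge\frac n4+\frac1{25}-(n+1)|e|+25(n+1)^2e^2\ge\frac n4+\frac3{100}.
\end{equation*}
\end{proof}

Put $f=1/B$ and $x=L(f-1)$, and let $k$ be the multiplier of the Anchor. The cost in Eq. (\ref{E jrp}) equals $2L+2\sum_c\gamma_ct_c^2+Y+\sum_cY_c$, where $c$ ranges over \emph{Terms} and
\begin{equation*}
Y=\frac{Lf}2\Big(1+\frac1k\Big)+\frac{Lk}f-2L,\qquad Y_c=\gamma_c\,\frac{t_c}{k_cf}\,(k_c-t_cf)^2\ge0.
\end{equation*}
If $k=1$, then $Y=L(f-1)^2/f$. If $k\ge2$, the inequality of arithmetic and geometric means gives $Y\ge(\sqrt6-2)L$.

\begin{claim}\label{C terms}
If $|f-1|\le\rho$, then $\big|\sum_c\min_{k_c}Y_c-G(x)\big|\le\frac1{500}$.
\end{claim}

\begin{proof}
Let $u=t_cf$. Since $t_c\ge\rho^{-3}-1$, we have $u\ge1/\rho$. The function $Y_c$ is convex in $k_c>0$ and vanishes at $u$, so the best integer is $\lfloor u\rfloor$ or $\lceil u\rceil$. For both of them, $|k_c/u-1|\le\rho$. Hence $t_c/(k_cf)=(u/k_c)f^{-2}$ lies in $[1-4\rho,1+4\rho]$. As $\|u\|^2\le\frac14$, the minimum of $Y_c$ is within $\rho\gamma_c$ of $\gamma_c\|u\|^2$. Furthermore,
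\begin{equation*}
u=L\alpha_c+(\alpha_cx+\beta_c)+\beta_c(f-1),
\end{equation*}
and $L\alpha_c$ is an integer. The function $\|\cdot\|^2$ is $1$-Lipschitz, so $\|u\|^2$ is within $\rho$ of $\|\alpha_cx+\beta_c\|^2$. The total error is at most $2\rho W=\frac1{500}$.
\end{proof}

\begin{theorem}\label{T strict}
The Strict PJRP is $\NP$-complete. For any fixed number of commodities it can be decided in polynomial time.
\end{theorem}

\begin{proof}
If $\varphi$ is satisfiable, take $x$ from Lemma \ref{L G}, $f=1+x/L$, $k=1$, and the best multipliers $k_c$. Then $|f-1|\le\rho$ and $Y\le Q^2/L=\rho^3$. By Claim \ref{C terms},
\begin{equation*}
Y+\sum_cY_c\le\rho^3+\frac n4+\frac1{100}+\frac1{500}<\frac n4+\frac1{50},
\end{equation*}
so the target is met.

Conversely, suppose that the target is met. Then $Y\le\frac n4+\frac1{50}\le W$, which forces $k=1$. It also forces $|f-1|\le\rho$, since otherwise $Y\ge L\rho^2/2\ge500W$. By Claim \ref{C terms}, $G(x)\le\frac n4+\frac1{50}+\frac1{500}<\frac n4+\frac3{100}$. By Lemma \ref{L G}, $\varphi$ is satisfiable. This proves $\NP$-hardness.

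Now take an arbitrary instance, and let $\sigma=\sum_{c=1}^Nh_ck_c$. Minimizing over $B$ shows that the multipliers $k_1,\ldots,k_N$ can satisfy Eq. (\ref{E jrp}) if and only if
\begin{equation}\label{E product}
\Big(K_0+\sum_{c=1}^N\frac{K_c}{k_c}\Big)\sigma\le\frac{C^2}4.
\end{equation}
This implies $k_c\le C^2/(4K_0h_c)$. The multipliers are therefore a certificate of polynomial size, and the problem is in $\NP$.

Finally, multiply Eq. (\ref{E product}) by $\sigma$ to get
\begin{equation*}
K_0\sigma^2+\sum_{c=1}^NK_c\frac{\sigma^2}{k_c}-\frac{C^2}4\sigma\le0.
\end{equation*}
The square of a linear function divided by a positive linear function is convex. So the real solutions with all $k_c\ge1$ form a convex set. Clearing denominators in Eq. (\ref{E product}) describes this set by polynomial inequalities of degree at most $N+1$. Khachiyan and Porkolab \cite{KP} proved that, in fixed dimension, one can decide in polynomial time whether a convex set given by polynomial inequalities with integer coefficients contains an integer point. This proves the second statement.
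\end{proof}

In every solution that meets the target of our reduction, the Anchor takes part in every joint order. The problem thus remains $\NP$-complete if one of the multipliers is required to equal $1$.

\section{Summary}\label{S summary}

We showed that optimal lot sizing in a serial system with constant demand is $\PS$-complete, and that optimal cycles can need exponentially many lot sizes. Every model that contains the serial system inherits the hardness. This includes assembly systems, distribution systems and the general networks of \cite{Ro}. For serial systems, accuracy $\epsilon$ can be reached in time polynomial in $1/\epsilon$, but not in time polynomial in $\log(1/\epsilon)$ unless $\mathcal P=\PS$. We also showed that the classical joint replenishment problem is $\NP$-complete.

Our reduction for SLSP uses a growing number of stages. We do not know whether SLSP is polynomial for every fixed number of stages.

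\section*{Appendix: Proof of Lemma \ref{L nested}}

\begin{proof}
Let $A_j(t)$ be the quantity received by stage $j$ during $[0,t]$, and let $A_0(t)=2t$. Feasibility means that $A_j\ge A_{j-1}$ for all $j$. In particular, every stage orders at time $0$. The echelon stock of stage $j$ at time $t$ is $A_j(t)-2t$.

For $t\in[0,H)$, let $s_0(t)=t$, and let $s_j(t)$ be the last time at or before $s_{j-1}(t)$ at which stage $j$ orders. By induction on $j$,
\begin{equation*}
A_j(s_j(t))=A_j(s_{j-1}(t))\ge A_{j-1}(s_{j-1}(t))\ge2t.
\end{equation*}
For $j\ge1$, the level sets of $s_j$ partition $[0,H)$ into finitely many intervals $[a,b)$. Since $s_{j+1}$ is a nondecreasing function of $s_j$, each partition refines the next. Ordered by inclusion, these intervals form cycles of total length $H$.

Different intervals of level $j$ correspond to different orders of stage $j$ during $[0,H)$, so the policy pays $K_j$ for each of them. For $u,t$ in one such interval $[a,b)$, we have $A_j(u)\ge A_j(s_j(u))=A_j(s_j(t))\ge2t$. Letting $t\to b$ shows that the echelon stock at time $u$ is at least $2(b-u)$. The policy therefore pays at least $h_j(b-a)^2$ for holding this echelon stock during $[a,b)$. Summing over all the intervals proves the lemma.
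\end{proof}

\end{document}
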